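# Matroid Couplings via a Sandwich Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two matroids need not have a tensor product. Bérczi, Gehér, Imolay, Lovász, Maga, and Schwarcz proved that they always have a coupling, and that the same holds for polymatroid functions and for nonnegative submodular functions vanishing on the empty set. The technical step of their proof shows that making a certain submodular coupling increasing does not change its marginals.

We give a shorter proof. We keep their construction, but replace this step by the observation that the coupling lies above two increasing functions, each of which has one of the required marginals. The marginals, the bound on singletons, and the product formula along two prescribed bases then follow from a single inequality. The extension to infinite ground sets follows by compactness, without integration.

## 1 Introduction

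A coupling of two probability distributions is a distribution on the product space that has them as its marginals. The same notion makes sense for set functions that are not additive. Following [1], a *coupling* of $\varphi_1\colon 2^{S_1}\to\mathbb R$ and $\varphi_2\colon 2^{S_2}\to\mathbb R$ is a function $\varphi\colon 2^{S_1\times S_2}\to\mathbb R$ for which

$$\varphi(X\times Y)=\varphi_1(X)\,\varphi_2(Y) \tag{P}$$

holds whenever $X=S_1$ or $Y=S_2$. If (P) holds for all $X\subseteq S_1$ and $Y\subseteq S_2$, then $\varphi$ is a *tensor product*.

Products of matroids were investigated by Lovász [6] and Mason [9]. For matroids represented over a common field, the Kronecker product of the representing matrices gives a tensor product. Las Vergnas [5] showed, however, that the Vámos matroid and $U_{2,3}$ have none. Bérczi, Gehér, Imolay, Lovász, Maga, and Schwarcz [1] discovered that couplings meet no such obstruction.

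### 1.1 Our results and techniques

We reprove the main theorem of [1], which is stated there as Theorems 3.1 and 3.3 and Corollary 3.7.

**Theorem 1.1** (Bérczi et al.). *For $i=1,2$, let $\varphi_i$ be a nonnegative submodular function on a finite set $S_i$ with $\varphi_i(\emptyset)=0$.*

*(a) The functions $\varphi_1$ and $\varphi_2$ have a submodular coupling.*

*(b) If each $\varphi_i$ is a $k_i$-polymatroid function, then they have a $k_1k_2$-polymatroid coupling.*

*(c) If each $\varphi_i$ is the rank function of a matroid with a given basis $B_i$, then they have a coupling that is a matroid rank function and satisfies (P) whenever $X\subseteq B_1$ or $Y\subseteq B_2$.*

*In each case, the coupling can be chosen so that it is integer-valued if $\varphi_1$ and $\varphi_2$ are, and can be evaluated in polynomial time from value oracles for them.*

The construction of [1] starts from a submodular coupling of the form $b=f+g-m$. Here $f$ is a weighted sum of copies of $\varphi_2$ on the rows, $g$ is a weighted sum of copies of $\varphi_1$ on the columns, and $m$ is modular. One then passes to the largest increasing function $\varphi$ below $b$. The difficulty is to show that $\varphi$ is still a coupling.

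In [1, Claim 3.6], this is done by determining $\varphi$ on every rectangle $X\times Y$. For an arbitrary superset of the rectangle, the sums defining $b$ are split according to the position of their terms, estimated piece by piece, and recombined. This is the longest step of that proof, and it is repeated with integrals for infinite ground sets.

We show that this step can be omitted. Since $m\le f$ and $m\le g$, both $f$ and $g$ are themselves increasing functions below $b$. Hence

$$\max\{f,g\}\le\varphi\le f+g-m.$$

Thus $\varphi=f$ wherever $g=m$, and $\varphi=g$ wherever $f=m$. These two cases include every rectangle on which Theorem 1.1 prescribes a value.

The function $b$, the use of base vectors as weights, and the proof of (a) come from [1]. Our contribution is the sandwich argument for (b) and (c), together with the reduction of the infinite case to the finite one. All existence statements in Theorem 1.1 are proved from the definitions. Only the running time uses an outside result, namely submodular function minimization.

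### 1.2 Related work and motivation

**Amalgams.** For matroids, the formula for $\varphi$ is an instance of the rank formula for the proper amalgam [10, Section 11.4], with loops added. This is pointed out in [1, Section 3.3.1], which gives a second route to matroid couplings, assuming the existence of that amalgam. Our sandwich inequality is an analogue of the usual check that a proper amalgam restricts to its two constituents. The point here is that it also determines the values on $X\times S_2$ and $S_1\times Y$, which in general lie in neither constituent, and that it works for real-valued functions.

**Capacities.** Ghossoub, Saunders, and Zhang [4] studied increasing set functions with prescribed marginals in connection with optimal transport. Monotonicity alone is easy to achieve, and so is submodularity alone. Theorem 1.1(b) provides both at once.

**Tensor products.** Requiring (P) on all rectangles leads to questions of representability. By [2], a connected matroid is representable over a skew field if and only if it has iterated tensor products with $U_{2,3}$ of every length.

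### 1.3 Organization

Section 2 fixes notation and proves two standard facts. Sections 3.1, 3.2, and 3.3 prove parts (a), (b), and (c) of Theorem 1.1, and the last of these also gives the oracle. Section 3.4 treats infinite ground sets. Section 4 lists two questions.

## 2 Preliminaries

**Basic notation.** Ground sets are finite except in Section 3.4. Inequalities between set functions are meant pointwise. A *weight* on $S$ is a map $\mu\colon S\to\mathbb R_{\ge0}$, which we identify with the set function $\mu(X)=\sum_{x\in X}\mu(x)$. The *fibers* of a set $Z\subseteq S_1\times S_2$ are

$$Z_x=\{y\in S_2\mid (x,y)\in Z\},\qquad Z^y=\{x\in S_1\mid (x,y)\in Z\}.$$

**Submodular and polymatroid functions.** A set function $\varphi$ on $S$ is *submodular* if $\varphi(U)+\varphi(V)\ge\varphi(U\cap V)+\varphi(U\cup V)$ for all $U,V\subseteq S$, and *modular* if equality always holds. It is *increasing* if $\varphi(U)\le\varphi(V)$ for $U\subseteq V$. A *polymatroid function* is increasing, submodular, and zero on $\emptyset$. It is a *$k$-polymatroid function* if also $\varphi(U)\le k|U|$ for all $U$. By submodularity, it suffices to check this bound on singletons. Matroid rank functions are exactly the integer-valued $1$-polymatroid functions.

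A *base vector* of $\varphi$ is a weight $\mu$ with $\mu\le\varphi$ and $\mu(S)=\varphi(S)$. The greedy algorithm of Edmonds [3] produces one.

**Proposition 2.1** (Edmonds). *Every polymatroid function $\varphi$ has a base vector, which can be chosen integral if $\varphi$ is integer-valued.*

*Proof.* Write $S=\{s_1,\dots,s_n\}$ and $P_j=\{s_1,\dots,s_j\}$, with $P_0=\emptyset$. Put $\mu(s_j)=\varphi(P_j)-\varphi(P_{j-1})\ge0$, so that $\mu(S)=\varphi(S)$. For $s_j\in X$, submodularity gives $\mu(s_j)\le\varphi(X\cap P_j)-\varphi(X\cap P_{j-1})$. Summing over $s_j\in X$ gives $\mu(X)\le\varphi(X)$. ∎

For a set function $b$ on $S$, let

$$b^{\downarrow}(Z)=\min\{b(W)\mid Z\subseteq W\subseteq S\}.$$

This operation is classical; see e.g. [7].

**Proposition 2.2.** *The function $b^\downarrow$ is the largest increasing function below $b$. If $b$ is submodular, then so is $b^\downarrow$.*

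*Proof.* By definition, $b^\downarrow$ is increasing and $b^\downarrow\le b$. If $\psi\le b$ is increasing, then $\psi(Z)\le\psi(W)\le b(W)$ for all $W\supseteq Z$, so $\psi\le b^\downarrow$. If $b$ is submodular and the minima for $U$ and $V$ are attained at $U'$ and $V'$, then

$$b^\downarrow(U)+b^\downarrow(V)\ge b(U'\cap V')+b(U'\cup V')\ge b^\downarrow(U\cap V)+b^\downarrow(U\cup V).\qquad ∎$$

## 3 Coupling submodular functions

Let $\varphi_1$ and $\varphi_2$ be as in Theorem 1.1. Given weights $\mu_1$ on $S_1$ and $\mu_2$ on $S_2$, define for $Z\subseteq S_1\times S_2$

$$
\begin{aligned}
f(Z)&=\sum_{x\in S_1}\mu_1(x)\,\varphi_2(Z_x),\qquad g(Z)=\sum_{y\in S_2}\mu_2(y)\,\varphi_1(Z^y),\\
m(Z)&=\sum_{x\in S_1}\mu_1(x)\,\mu_2(Z_x)=\sum_{y\in S_2}\mu_2(y)\,\mu_1(Z^y),
\end{aligned}\tag{1}
$$

and put $b=f+g-m$. Both expressions for $m(Z)$ equal $\sum_{(x,y)\in Z}\mu_1(x)\mu_2(y)$, so $m$ is modular. On a rectangle, we have

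$$f(X\times Y)=\mu_1(X)\varphi_2(Y),\quad g(X\times Y)=\varphi_1(X)\mu_2(Y),\quad m(X\times Y)=\mu_1(X)\mu_2(Y),\tag{2}$$

and therefore

$$b(X\times Y)=\varphi_1(X)\varphi_2(Y)-\bigl(\varphi_1(X)-\mu_1(X)\bigr)\bigl(\varphi_2(Y)-\mu_2(Y)\bigr).\tag{3}$$

### 3.1 Submodular functions

When monotonicity is not required, only the total weights matter.

**Theorem 3.1.** *If $\mu_i(S_i)=\varphi_i(S_i)$ for $i=1,2$, then $b$ is a submodular coupling of $\varphi_1$ and $\varphi_2$.*

*Proof.* Taking a fiber commutes with unions and intersections, so $f$ and $g$ are submodular. Since $m$ is modular, $b$ is submodular too. The subtracted product in (3) vanishes if $X=S_1$ or $Y=S_2$. ∎

Theorem 1.1(a), including integrality, follows by placing the whole weight $\varphi_i(S_i)$ on one element of $S_i$. If $S_i$ is empty, there is no weight to place.

### 3.2 Polymatroid functions

We now come to the main step.

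**Theorem 3.2.** *For $i=1,2$, let $\varphi_i$ be a $k_i$-polymatroid function with base vector $\mu_i$. Then $\varphi=b^\downarrow$ is a $k_1k_2$-polymatroid coupling of $\varphi_1$ and $\varphi_2$. It satisfies (P) whenever $\mu_1(X)=\varphi_1(X)$ or $\mu_2(Y)=\varphi_2(Y)$.*

*Proof.* By Theorem 3.1 and Proposition 2.2, $\varphi$ is increasing and submodular. Since $\mu_i\le\varphi_i$, comparing the sums in (1) gives $m\le f$ and $m\le g$. So the increasing functions $f$ and $g$ lie below $b=f+g-m$, and Proposition 2.2 yields

$$\max\{f,g\}\le\varphi\le b.$$

By (2) and (3), it follows that

$$\max\{\mu_1(X)\varphi_2(Y),\ \varphi_1(X)\mu_2(Y)\}\ \le\ \varphi(X\times Y)\ \le\ \varphi_1(X)\varphi_2(Y).$$

The two bounds agree if $\mu_1(X)=\varphi_1(X)$ or $\mu_2(Y)=\varphi_2(Y)$. This covers each of the cases $X=\emptyset$, $X=S_1$, and $Y=S_2$, so $\varphi(\emptyset)=0$ and $\varphi$ is a coupling. For singletons $X$ and $Y$, the upper bound is at most $k_1k_2$. ∎

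Theorem 1.1(b) follows by taking the base vectors from Proposition 2.1. If $\varphi_1$ and $\varphi_2$ are integer-valued, then so are $\mu_1$, $\mu_2$, $b$, and $b^\downarrow$.

### 3.3 Matroids

**Corollary 3.3.** *Let $(S_1,r_1)$ and $(S_2,r_2)$ be matroids with bases $B_1$ and $B_2$. There is a matroid $(S_1\times S_2,r)$ such that $r$ is a coupling of $r_1$ and $r_2$, and $r(X\times Y)=r_1(X)r_2(Y)$ whenever $X\subseteq B_1$ or $Y\subseteq B_2$.*

*Proof.* The weight $\mu_i(X)=|X\cap B_i|$ is an integral base vector of $r_i$ that agrees with $r_i$ on the subsets of $B_i$. Apply Theorem 3.2 with $k_1=k_2=1$. ∎

This is Theorem 1.1(c). It remains to evaluate the three couplings. In each case, the weights are found with $O(|S_1|+|S_2|)$ oracle calls, and by (1) a value of $b$ takes $|S_1|+|S_2|$ further calls. The value $b^\downarrow(Z)$ is the minimum of the submodular function $U\mapsto b(Z\cup U)$ on $(S_1\times S_2)\setminus Z$. A submodular function given by a value oracle can be minimized with a number of oracle calls and arithmetic operations polynomial in the size of its ground set [11]. This completes the proof of Theorem 1.1.

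### 3.4 Extension to the infinite case

For $i=1,2$, let $\mathcal B_i$ be an algebra of subsets of a nonempty set $J_i$. The *product algebra* $\mathcal B$ consists of the finite unions of rectangles $X\times Y$ with $X\in\mathcal B_1$ and $Y\in\mathcal B_2$. Submodular functions, polymatroid functions, and couplings are defined as before, with all sets taken from these algebras.

In [1, Section 3.5], couplings are obtained by repeating the finite proof with integrals against finitely additive measures, using the minorizing charges of [8] as base vectors. We deduce their existence from the finite case instead. The compactness argument is a standard one, of the kind used in [1, Section 4] for universal functions.

**Theorem 3.4.** *Let $\varphi_i\colon\mathcal B_i\to\mathbb R_{\ge0}$ be submodular with $\varphi_i(\emptyset)=0$ for $i=1,2$. Then $\varphi_1$ and $\varphi_2$ have a submodular coupling on $\mathcal B$. If both are increasing, then they have a polymatroid coupling on $\mathcal B$.*

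*Proof.* For the first statement, let $\mu_i$ be a point mass of size $\varphi_i(J_i)$. Each sum in (1) reduces to one term, and the fibers of a member of $\mathcal B$ belong to the respective algebras. The proof of Theorem 3.1 thus applies unchanged.

For the second statement, put $c=\varphi_1(J_1)\varphi_2(J_2)$. The space $[0,c]^{\mathcal B}$ is compact by Tychonoff's theorem. Each equation or inequality in the definition of a polymatroid coupling describes a closed subset of this space and involves at most four members of $\mathcal B$. It therefore suffices to satisfy any finite number of these conditions.

Given finitely many conditions, choose finite partitions $\mathcal P_i$ of $J_i$ into nonempty members of $\mathcal B_i$ such that every set involved is a union of cells $P\times Q$ with $P\in\mathcal P_1$ and $Q\in\mathcal P_2$. Evaluating $\varphi_i$ on unions of parts gives a polymatroid function on the finite set $\mathcal P_i$. By Theorem 1.1(b), these two functions have a polymatroid coupling, whose values lie in $[0,c]$. Regard it as a function on unions of cells, and extend it by zero to the rest of $\mathcal B$. The result satisfies the given conditions. ∎

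## 4 Conclusions and open problems

The passage from submodular couplings to polymatroid and matroid couplings rests on the two inequalities $m\le f$ and $m\le g$. They keep the marginals fixed when $f+g-m$ is made increasing. The argument leaves two questions unanswered.

1. Is there a general formula for a matroid coupling that involves no minimization over subsets?
2. Bérczi et al. [1] ask whether any two $k$-alternating functions have a $k$-alternating coupling; the case $k=2$ is that of polymatroid functions. By the proof of Theorem 3.2, every set function between $\max\{f,g\}$ and $f+g-m$ is a coupling. If $\varphi_1$ and $\varphi_2$ are $k$-alternating, can the base vectors be chosen so that this interval contains a $k$-alternating function?
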